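\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\sca}[1]{\langle #1 \rangle}
\newcommand{\vol}{\mathop\mathrm{vol}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Santal\'o inequality for spherical simplices, cubes\\ and cross-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We show that among the spherical polytopes of given volume having the combinatorial type of the simplex, of the cube or of the cross-polytope, the regular one has the largest polar. It follows that in dimension at least $5$ every regular polytope maximizes the smallest solid angle within its combinatorial type. For the simplex this answers a question of Karasev, Kyn\v{c}l, Pat\'ak, Pat\'akov\'a and Tancer. The proof adapts the median hyperplanes and dual shears of Lehec's proof of the functional Santal\'o inequality.
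\end{abstract}

\section{Introduction}
Throughout, $n\geq 3$ and $\gamma$ is the standard Gaussian measure on $\R^n$. A cone is a closed convex cone with apex $0$. It is proper if it has interior points and contains no line. The solid angle of a cone $K$ is $\gamma(K)$, which is the proportion of the unit sphere lying in $K$. Its dual is
\[ K^*=\{x\in\R^n : \sca{x,y}\geq 0 \text{ for all } y\in K\}. \]
The spherical form of the Blaschke-Santal\'o inequality was established in \cite{GHS}.
\begin{theorem}[Gao, Hug, Schneider]
\label{GHS}
If $K$ is a proper cone and $D$ is a circular cone with $\gamma(D)=\gamma(K)$, then $\gamma(K^*)\leq\gamma(D^*)$.
\end{theorem}
Following a suggestion of Kallus, Karasev, Kyn\v{c}l, Pat\'ak, Pat\'akov\'a and Tancer \cite{KKPPT} applied it to the normal cones of a simplex in $\R^n$. They obtained a vertex of solid angle at most $\e^{-(1/2-o(1))n\ln n}$, and asked whether the best bound is the solid angle of the regular simplex. They report a positive answer for $n\leq 4$, due to Akopyan and Karasev \cite{AK}. Theorem~\ref{GHS} cannot answer the question, because normal cones of polytopes are not circular: for large $n$ the estimate of \cite{KKPPT} exceeds the conjectured value by a factor greater than $(\ln n)^{n/2}$. One needs a Santal\'o inequality that is sharp within a combinatorial type.

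The type of a proper polyhedral cone is the combinatorial type of its bounded cross-sections. For a polytope $P\subset\R^{n-1}$ we write $\widehat P=\{(sx,s): x\in P,\ s\geq 0\}$. We call a cone \emph{regular} if it is congruent to $\widehat P$, where $P$ is a regular simplex, cube or cross-polytope, of any size, centered at $0$. Since $(\widehat P)^*=\widehat{-P^\circ}$, the dual of a regular cone is regular. Our result is the following.
\begin{theorem}
\label{regular}
Let $R$ be a regular cone in $\R^n$ and let $K$ be a proper polyhedral cone of the same type. Then
\[ \gamma(K)\geq\gamma(R)\quad\Rightarrow\quad \gamma(K^*)\leq\gamma(R^*), \]
and in that case $\gamma(K^*)=\gamma(R^*)$ only if $K$ is congruent to $R$.
\end{theorem}
No symmetry is assumed, and in the case of the cube and of the cross-polytope $K$ need not be a linear image of $R$. A random hyperplane through $0$ meets the interior of $K$ with probability $1-2\gamma(K^*)$. So the theorem also says that in each of the three types, the regular spherical polytope has the least mean width for its volume. For $n=3$ this is the classical isoperimetric inequality for spherical triangles and quadrilaterals. The closest result we know of in all dimensions is B\"or\"oczky's theorem \cite{Bor} that the regular simplex has the largest volume among the simplices contained in a spherical cap.

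Theorem~\ref{regular} answers the question of \cite{KKPPT}, as well as its analogue for all the regular polytopes but two.
\begin{corollary}
\label{angles}
Let $Q$ be a regular polytope in $\R^n$, other than the icosahedron and the $600$-cell, and let $\rho$ be the solid angle at its vertices. Every polytope $P\subset\R^n$ combinatorially equivalent to $Q$ has a vertex of solid angle at most $\rho$. If no vertex of $P$ has solid angle less than $\rho$, then the tangent cones of $P$ at its vertices are all congruent to those of $Q$. In particular, the smallest solid angle of a simplex is maximal exactly when the simplex is regular.
\end{corollary}
\begin{proof}
The vertex figures of $Q$ are regular simplices, cubes or cross-polytopes, so its tangent cones are copies of a regular cone $T$. Let $m$ be the number of vertices, and let $T_v$ be the tangent cone of $P$ at the vertex $v$. The normal cones $-T_v^*$ tile $\R^n$, so $\sum_v\gamma(T_v^*)=1$. In the same way $\gamma(T^*)=1/m$. There is thus a vertex $v$ with $\gamma(T_v^*)\geq 1/m$. For any such vertex, Theorem~\ref{regular} with $K=T_v^*$ and $R=T^*$ gives $\gamma(T_v)\leq\rho$, with equality only if $T_v$ is congruent to $T$.

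If no angle is less than $\rho$, it follows that no $\gamma(T_v^*)$ exceeds $1/m$. Then they all equal $1/m$, and every $T_v$ is congruent to $T$. A simplex with this property has the dihedral angles of the regular simplex, so it is regular.
\end{proof}
Letting the cones shrink to a ray, we get a Euclidean statement.
\begin{corollary}
\label{width}
Let $d\geq2$. Among the polytopes of given volume in $\R^d$ that are combinatorially equivalent to the cube, the cube has the least mean width.
\end{corollary}
\begin{proof}
Take $n=d+1$. Let $h_P$ be the support function of a polytope $P\subset\R^d$ and let $G$ be a standard Gaussian vector in $\R^d$. The mean width of $P$ is proportional to $\mathbb E\, h_P(G)$. The dual of $\widehat{\varepsilon P}$ is $\{(y,t): t\geq\varepsilon h_P(-y)\}$. By dominated convergence, as $\varepsilon\to0$,
\[ \gamma\bigl(\widehat{\varepsilon P}\bigr)\sim c_d\,\varepsilon^d\vol(P),\qquad
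\gamma\bigl((\widehat{\varepsilon P})^*\bigr)=\frac12-\frac{\varepsilon}{\sqrt{2\pi}}\,\mathbb E\, h_P(G)+o(\varepsilon), \]
where $c_d>0$ depends only on $d$. Let $P$ be a combinatorial cube and $Q$ a centered cube with $\vol(Q)<\vol(P)$. For small $\varepsilon$, Theorem~\ref{regular} applies to $K=\widehat{\varepsilon P}$ and $R=\widehat{\varepsilon Q}$, and gives $\mathbb E\, h_P(G)\geq\mathbb E\, h_Q(G)$. Now let $\vol(Q)$ tend to $\vol(P)$.
\end{proof}
The same statement for simplices and cross-polytopes follows from Steiner's classical symmetrization argument \cite{Ste}. For the cube in dimension $d\geq4$ it appears to be new. We do not prove the stronger inequalities in which surface area replaces mean width, and we leave the $600$-cell open.

The method comes from Lehec's proof \cite{Leh} of the functional Santal\'o inequality. He cuts a function with a hyperplane and straightens it by a shear, while the dual function undergoes the adjoint inverse shear. An inequality on the half-line then lowers the dimension, and nothing is lost if the hyperplane is a median. For convex bodies this role of medians goes back to Meyer and Pajor \cite{MP}. In both papers the origin is moved to a suitable point of a median. The apex of a cone cannot be moved, so we turn the hyperplane instead, about the intersection of two supporting hyperplanes. The straightened cone then keeps the type of the original one.

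\section{Main results}
We say that a cone $L$ \emph{dominates} $K$ if $\gamma(L)\geq\gamma(K)$ and $\gamma(L^*)\geq\gamma(K^*)$. It does so \emph{strictly} if one of the two inequalities is strict. A median of $K$ is a hyperplane through $0$ that cuts $K$ into two parts of equal Gaussian measure.
\begin{theorem}
\label{main}
Let $K$ be a proper cone and let $a,b\in K^*$ be linearly independent vectors such that
\begin{equation}
\label{split}
K=(K\cap a^\perp)+(K\cap b^\perp).
\end{equation}
After multiplying $a$ and $b$ by suitable positive numbers, $w=(a-b)/2$ is a unit vector and $H=w^\perp$ is a median of $K$. With this normalization, the cone
\[ K_0=\bigl\{y+tw : y\in K\cap H,\ \abs{t}\leq\sca{y,a}\bigr\} \]
dominates $K$, and $\gamma(K_0^*)>\gamma(K^*)$ unless $K_0=K$.
\end{theorem}
Note that $K_0$ is proper, as both $K_0$ and $K_0^*$ have positive measure. Suppose that $K$ is polyhedral, with inner facet normals $a,b,c_1,\dots,c_k$. Then \eqref{split} means that each extreme ray lies on one of the first two facets. If $p$ is the orthogonal projection onto $H$, then $pa=pb$, and
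\begin{equation}
\label{normals}
K_0^* \text{ is generated by } pa+w,\ pa-w,\ pc_1,\dots,pc_k .
\end{equation}
For a simplicial cone one has $K=AK_0$ and $K^*=(A^{-1})^tK_0^*$, where $A$ is a shear fixing $H$. This is the pair of maps used in \cite{Leh}. In general each facet is straightened by a shear of its own.

We now deduce Theorem~\ref{regular}. It is enough to prove the following:
\begin{quote}
$(*)$ a non-regular cone having the type of the simplex, the cube or the cross-polytope is strictly dominated by a regular cone of the same type.
\end{quote}
Indeed, let $K$ and $R$ be as in Theorem~\ref{regular}, with $\gamma(K)\geq\gamma(R)$. Let $L=K$ if $K$ is regular, and otherwise let $L$ be given by $(*)$. Up to congruence the regular cones of one type form a strictly increasing family $\widehat{tP}$, $t>0$. As $\gamma(L)\geq\gamma(R)$, we may assume $R\subset L$, and then
\[ \gamma(K^*)\leq\gamma(L^*)\leq\gamma(R^*). \]
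If equality holds throughout, then $L=R$ and $\gamma(K)=\gamma(L)$. The domination is not strict, so $K$ is regular and congruent to $R$.

\medskip\noindent
\emph{Cubes.} Put $d=n-1$. Let $K$ have the type of the $d$-cube, and let $a_i,b_i$ ($1\leq i\leq d$) be inner normals to its pairs of opposite facets. Each pair satisfies \eqref{split}. Apply Theorem~\ref{main} to the pair $a_i,b_i$.

We first check that $K_0$ is again of cubical type. The two facets meet only at $0$. So $\sca{\cdot,w}$ is positive on one of them and negative on the other, apart from the origin, and $\sca{\cdot,a_i}=\sca{\cdot,b_i}$ is positive on $(K\cap H)\setminus\{0\}$. A hyperplane strictly separating two opposite facets of a combinatorial $d$-cube cuts it along a combinatorial $(d-1)$-cube, whose facets are the sections of the other facets. Thus $M=\{y\in K\cap H:\sca{y,a_i}=1\}$ is a combinatorial $(d-1)$-cube, and $K_0$ is the cone over the prism $M+[-w,w]$. By \eqref{normals}, its pairs of opposite facets have normals $pa_i\pm w$, and $pa_j,pb_j$ for $j\neq i$.

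Do this for $i=1,\dots,d$ in turn, and call $w_1,\dots,w_d$ the successive vectors $w$. We claim that after $k$ steps:
\begin{itemize}
\item the vectors $w_1,\dots,w_k$ are orthonormal;
\item for $i\leq k$ the $i$-th pair of normals is $q_i\pm w_i$, with $q_i$ orthogonal to $w_1,\dots,w_k$;
\item the other normals are orthogonal to $w_1,\dots,w_k$.
\end{itemize}
If this holds for $k$, then $w_{k+1}$ is a combination of the two normals of the $(k+1)$-th pair, so it is orthogonal to $w_1,\dots,w_k$. The projection onto $w_{k+1}^\perp$ therefore fixes these vectors and preserves their orthogonal complement, and the claim follows for $k+1$.

After $d$ steps all the $q_i$ lie on one line. Since the cone has interior points, they are non-zero and point in the same direction. In a suitable orthonormal basis, the cone we have reached and its dual are thus
\[ L_u=\bigl\{y:\abs{y_i}\leq\e^{u_i}y_n \text{ for } i\leq d\bigr\},\qquad
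L_u^*=\Bigl\{x:\sum_{i\leq d}\e^{u_i}\abs{x_i}\leq x_n\Bigr\}, \]
for some $u\in\R^d$. The cone $L_u$ dominates $K$, strictly unless $L_u=K$.

It remains to make the $u_i$ equal. We use an exponential change of variables, as in \cite{Leh} and \cite{CFM}. Let $\bar u$ be the vector whose coordinates all equal the mean of the $u_i$, so that $L_{\bar u}$ is regular. Let $\varphi$ be the standard Gaussian density on the line and $g(v)=\log\int_0^{\e^v}2\varphi$. Then
\[ \gamma(L_u)=\int_0^\infty\exp\Bigl(\sum_{i\leq d}g(u_i+\log s)\Bigr)\varphi(s)\,ds,\qquad
g'(v)=\Bigl(\int_0^1\exp\bigl(\tfrac12\e^{2v}(1-\sigma^2)\bigr)\,d\sigma\Bigr)^{-1}. \]
So $g$ is strictly concave, and $\gamma(L_{\bar u})>\gamma(L_u)$ unless $u=\bar u$. Next,
\[ \gamma(L_u^*)=\frac{2^d}{(2\pi)^{n/2}}\int_{\R^n}\mathbf 1\Bigl\{\sum_{i\leq d}\e^{u_i+\xi_i-\xi_n}\leq1\Bigr\}\exp\Bigl(\sum_{i\leq n}\bigl(\xi_i-\tfrac12\e^{2\xi_i}\bigr)\Bigr)\,d\xi . \]
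The integrand is log-concave in $(u,\xi)$. By Pr\'ekopa's theorem \cite{Pre}, marginals of log-concave functions are log-concave, so $\gamma(L_u^*)$ is a log-concave function of $u$. It is invariant under permutations of the $u_i$, hence $\gamma(L_{\bar u}^*)\geq\gamma(L_u^*)$. Therefore $L_{\bar u}$ dominates $K$, strictly unless $K=L_{\bar u}$. This proves $(*)$ for cubes.

\medskip\noindent
\emph{Cross-polytopes.} Duality exchanges the types of the cube and of the cross-polytope, and it preserves regularity and strict domination. So this case follows from the previous one.

\medskip\noindent
\emph{Simplices.} To a basis $z=(z_1,\dots,z_n)$ of unit vectors associate the simplicial cone $L(z)$ with inner facet normals $z_1,\dots,z_n$. Given a simplicial cone $K$, let $\mathcal F$ be the set of those $z$ for which $L(z)$ dominates $K$.

We show that $\mathcal F$ is compact. Choose $\varepsilon,r>0$ such that $n\varepsilon+\gamma\{\abs y>r\}<\gamma(K)$, and let $z\in\mathcal F$. Each slab $\{0\leq\sca{y,z_i}<\varepsilon\}$ has measure less than $\varepsilon$. Hence $L(z)$ contains a point $y$ with $\abs y\leq r$ and $\sca{y,z_i}\geq\varepsilon$ for all $i$. With $\delta=\varepsilon/r$ we get $\abs{\sum\lambda_iz_i}\geq\delta\abs\lambda$ for $\lambda\in\R_+^n$, and so
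\[ \gamma(K^*)\leq\gamma\bigl(L(z)^*\bigr)=\frac{\abs{\det z}}{(2\pi)^{n/2}}\int_{\R_+^n}\e^{-\abs{\sum\lambda_iz_i}^2/2}\,d\lambda\leq\frac{\abs{\det z}}{(2\delta)^n}. \]
Thus $\abs{\det z}$ is bounded below on $\mathcal F$. Both solid angles are continuous functions of the basis, so $\mathcal F$ is compact.

Let $z$ maximize $\gamma(L(z)^*)$ on $\mathcal F$ and put $L=L(z)$. Any two normals $z_i,z_j$ satisfy \eqref{split}. By \eqref{normals}, the proper cone $L_0$ given by Theorem~\ref{main} is simplicial. It dominates $K$, so by maximality $L_0=L$. Hence $pa+w$ and $pa-w$ are facet normals of $L$, and all its other facet normals lie in $H$. Now $w$ is a combination of $z_i$ and $z_j$ with non-zero coefficients, and $z$ is a basis. So $pa\pm w$ are positive multiples of $z_i$ and $z_j$, in some order. The reflection in $H$ therefore exchanges $z_i$ and $z_j$ and fixes the other $z_k$, which gives $\sca{z_i,z_k}=\sca{z_j,z_k}$ for $k\neq i,j$.

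As $i$ and $j$ are arbitrary, the products $\sca{z_i,z_j}$, $i\neq j$, are all equal. So $L^*$ and $L$ are regular. We have shown that every maximizer is regular. If $K$ is not regular it is not a maximizer, and $\gamma(L^*)>\gamma(K^*)$. This completes the proof of $(*)$ and of Theorem~\ref{regular}.

\medskip
The proof of Theorem~\ref{main} rests on an inequality on the half-line, which plays the part of the logarithmic Pr\'ekopa-Leindler inequality in \cite{Leh}. It is a special case of a result of Ball \cite{Ball}, going back to Busemann \cite{Bus}. We recall the argument.
\begin{lemma}
\label{harmonic}
Let $f_+,f_-$ be positive continuous functions on $(0,\infty)$ with the same finite integral $m$, and let $f_0$ be a non-negative Borel function. Assume that for all $s,t>0$, with $\theta=t/(s+t)$,
\[ f_0\Bigl(\frac{2st}{s+t}\Bigr)\geq f_+(s)^\theta f_-(t)^{1-\theta}. \]
Then $\int_0^\infty f_0\geq m$.
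\end{lemma}
\begin{proof}
For $v\in(0,m)$ define $s(v)$ and $t(v)$ by $\int_0^sf_+=\int_0^tf_-=v$. These are $C^1$ functions, and $s'f_+(s)=t'f_-(t)=1$. Let $r=2st/(s+t)$. By the arithmetic-geometric mean inequality, and since $\theta^\theta(1-\theta)^{1-\theta}\geq1/2$,
\[ r'=2\bigl(\theta^2s'+(1-\theta)^2t'\bigr)\geq2(\theta s')^\theta\bigl((1-\theta)t'\bigr)^{1-\theta}\geq(s')^\theta(t')^{1-\theta}. \]
Hence $r$ is increasing and $f_0(r)r'\geq1$. Integrating over $(0,m)$ gives the result.
\end{proof}

\section{Proof of Theorem~\ref{main}}
The linear forms $\sca{\cdot,a}$ and $\sca{\cdot,b}$ are positive on the interior of $K$. They are not proportional, so their ratio has no atom under the restriction of $\gamma$ to $K$. Let $\tau>0$ be a median of this ratio. Replace $b$ by $\tau b$, then multiply both vectors by the same positive number so that $\abs{a-b}=2$. Now $w$ is a unit vector and $H$ is a median of $K$. In particular $K$ has interior points on both sides of $H$, hence also on $H$. We write $\gamma_H$ and $\gamma_1$ for the standard Gaussian measures on $H$ and on $\R$.

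We first compare $K_0$ with $K$. For $s>0$ let
\[ A_\pm(s)=\{y\in H: y\pm sw\in K\},\qquad A_0(s)=\{y\in H: y+sw\in K_0\}, \]
and set $f_\pm(s)=\varphi(s)\gamma_H(A_\pm(s))$ and $f_0(s)=\varphi(s)\gamma_H(A_0(s))$. Since $A_\pm(s)=sA_\pm(1)$ has non-empty interior in $H$, the functions $f_\pm$ are positive and continuous. As $H$ is a median of $K$ and $K_0$ is symmetric with respect to $H$,
\[ \int_0^\infty f_+=\int_0^\infty f_-=\frac{\gamma(K)}2,\qquad \int_0^\infty f_0=\frac{\gamma(K_0)}2 . \]
Let $s,t>0$, $\theta=t/(s+t)$ and $r=2st/(s+t)$, so that $\theta s=(1-\theta)t=r/2$. If $y\in A_+(s)$ and $y'\in A_-(t)$, the point
\[ \bar y=\theta y+(1-\theta)y'=\theta(y+sw)+(1-\theta)(y'-tw) \]
belongs to $K\cap H$. Since $a,b\in K^*$,
\[ \sca{\bar y,a}\geq\theta\sca{y+sw,a}\geq\theta\sca{y+sw,a-b}=2\theta s=r . \]
This shows that $\theta A_+(s)+(1-\theta)A_-(t)\subset A_0(r)$. We also have $r=\theta s+(1-\theta)t$. The measure $\gamma_H$ and the function $\varphi$ are log-concave, so
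\[ f_0(r)\geq f_+(s)^\theta f_-(t)^{1-\theta}. \]
Lemma~\ref{harmonic} gives $\gamma(K_0)\geq\gamma(K)$.

We turn to the dual cones, which is where \eqref{split} is used. For $x\in H$ consider the intervals
\[ I(x)=\{s\in\R: x+sw\in K^*\},\qquad I_0(x)=\{s\in\R: x+sw\in K_0^*\}. \]
Let $s_1\leq s_2$ be points of $I(x)$ and put $\sigma=(s_2-s_1)/2$. Given $y\in K\cap H$, write $y=y_1+y_2$ with $y_1\in K\cap b^\perp$ and $y_2\in K\cap a^\perp$. Then
\[ \sca{y_1,w}=\tfrac12\sca{y_1,a}=\tfrac12\sca{y,a},\qquad \sca{y_2,w}=-\sca{y_1,w}. \]
Consequently
\begin{equation}
\label{chord}
0\leq\sca{x+s_1w,y_1}+\sca{x+s_2w,y_2}=\sca{x,y}-\sigma\sca{y,a}.
\end{equation}
Taking $y$ in the interior of $K$ shows that $I(x)$ is bounded. Moreover, if $\abs s\leq\sigma$ and $\abs t\leq\sca{y,a}$, then \eqref{chord} gives
\[ \sca{x+sw,y+tw}=\sca{x,y}+st\geq0 . \]
Hence $[-\sigma,\sigma]\subset I_0(x)$. In other words, whenever $I(x)$ is non-empty, $I_0(x)$ contains the centered interval of the same length.

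Among the intervals of a given positive length, the centered one is the only maximizer of $\gamma_1$. So $\gamma_1(I_0(x))\geq\gamma_1(I(x))$ for every $x\in H$, with equality only if the two intervals agree up to a null set. By Fubini's theorem $\gamma(K_0^*)\geq\gamma(K^*)$, with equality only if $K_0^*$ and $K^*$ agree up to a null set. In that case, being closed convex sets of positive measure, they are equal, and $K_0=K$. \qed

\begin{thebibliography}{00}

\bibitem{AK}
A.~Akopyan and R.~Karasev, \emph{Bounding minimal solid angles of polytopes}, preprint, 2015.

\bibitem{Ball}
K.~Ball, \emph{Logarithmically concave functions and sections of convex sets in $\R^n$}, Studia Math. {\bf 88} (1988) 69--84.

\bibitem{Bor}
K.~B\"or\"oczky, \emph{On an extremum property of the regular simplex in $S^d$}, in Intuitive Geometry (Si\'ofok, 1985), North-Holland, 1987, 117--121.

\bibitem{Bus}
H.~Busemann, \emph{A theorem on convex bodies of the Brunn-Minkowski type}, Proc. Nat. Acad. Sci. U.S.A. {\bf 35} (1949) 27--31.

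\bibitem{CFM}
D.~Cordero-Erausquin, M.~Fradelizi and B.~Maurey, \emph{The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems}, J. Funct. Anal. {\bf 214} (2004) 410--427.

\bibitem{GHS}
F.~Gao, D.~Hug and R.~Schneider, \emph{Intrinsic volumes and polar sets in spherical space}, Math. Notae {\bf 41} (2003) 159--176.

\bibitem{KKPPT}
R.~Karasev, J.~Kyn\v{c}l, P.~Pat\'ak, Z.~Pat\'akov\'a and M.~Tancer, \emph{Bounds for Pach's selection theorem and for the minimum solid angle in a simplex}, Discrete Comput. Geom. {\bf 54} (2015) 610--636.

\bibitem{Leh}
J.~Lehec, \emph{A direct proof of the functional Santal\'o inequality}, C. R. Acad. Sci. Paris, S\'er.~I {\bf 347} (2009) 55--58.

\bibitem{MP}
M.~Meyer and A.~Pajor, \emph{On the Blaschke-Santal\'o inequality}, Arch. Math. (Basel) {\bf 55} (1990) 82--93.

\bibitem{Pre}
A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) {\bf 34} (1973) 335--343.

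\bibitem{Ste}
J.~Steiner, \emph{Sur le maximum et le minimum des figures dans le plan, sur la sph\`ere et dans l'espace en g\'en\'eral. Second m\'emoire}, J. Reine Angew. Math. {\bf 24} (1842) 189--250.

\end{thebibliography}
\end{document}
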